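# Sums of equivalent positive operators in infinite factors: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragan and Kaftal gave sufficient conditions for a positive operator $A$ in an infinite factor to be a sum of operators equivalent, or unitarily equivalent, to prescribed positive operators $B_j$. We replace their uniform lower bounds on the $B_j$ by sharp divergence conditions, under which we give necessary and sufficient criteria. We also characterize sums of projections whose prescribed traces $m_j$ satisfy $\sum\min(1,m_j)=\infty$. Together these results solve the single-operator problem of Bourin and Lee for all pairs $(A,B)$, for both equivalence relations, in every infinite σ-finite factor.

## 1. Introduction

Throughout, $M$ is an infinite σ-finite factor, and series converge strongly. For $B,C\in M^+$, write $C\sim B$ if $C=XX^*$ and $B=X^*X$ for some $X\in M$. Write $C\cong B$ for unitary equivalence in $M$. We call $A$ a *∼-sum* of $(B_j)_{j\ge1}$ if $A=\sum_jC_j$ with $C_j\sim B_j$, and define a *≅-sum* likewise.

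Let $\tau$ be the usual trace in type I and a fixed faithful normal semifinite trace in type II. In type III, put $\tau(X)=\infty$ for every nonzero $X\ge0$. The set $\mathcal D$ of traces of projections is respectively $\{0,1,\dots,\infty\}$, $[0,\infty]$ or $\{0,\infty\}$.

The range and kernel projections of $X$ are $R_X$ and $N_X$. The essential spectrum $\sigma_e$ and essential norm $\|\cdot\|_e$ are taken modulo the closed ideal generated by the finite projections, which is zero in type III. The *excess* of $A\ge0$ is $e(A)=\tau((A-1)_+)$. For $H\ge0$ put

$$
\nu(H)=\begin{cases}\sup\{\tau(FHF):F\text{ a projection},\ \tau(F)=1\},&M\text{ semifinite},\\ \|H\|,&M\text{ of type III}.\end{cases}
$$

In type I, too, $\nu(H)=\|H\|$.

### Previous results

Kaftal, Ng and Zhang [KNZ] characterized sums of projections of unspecified sizes in types I and III. Cao, Fang and Yao [CFY] completed type II. Bourin and Lee [BL1, BL2] gave sufficient conditions for ∼-sums and ≅-sums of a constant sequence in $B(\mathcal H)$.

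The strongest results I know for general sequences are those of Dragan and Kaftal. Normalize so that $0\le B_j\le1$. In our notation, their main theorem [DK, Theorem 3.4] says that $A$ is a ∼-sum of $(B_j)$ in each of two cases:

- $e(A)=\infty$ and $\limsup\nu(B_j)>0$;
- $\|A\|_e\ge1$, no $B_j$ has eigenvalue $1$, and $\limsup\nu(B_j-B_j^2)>0$.

For ≅-sums [DK, Theorem 4.3] they also assume $0\in\sigma_e(B_j)$ and $\tau(N_A)\le\tau(N_{B_j})$, and they strengthen $e(A)=\infty$ to $\|A\|_e>1$. For constant sequences they obtain characterizations in type III and, for ∼-sums, when $\|A\|=\|A\|_e$.

For rank-one $B_j$ in $B(\mathcal H)$, the problem belongs to the theory of diagonals [K, KL, MT, BJ], and I claim no novelty in that case. Divergence conditions occur there in Kadison's theorem and in the work of Müller and Tomilov. The latter also treat operator-valued diagonals, for operators whose essential numerical range contains the unit disc. That hypothesis excludes self-adjoint operators.

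### New results

Put

$$
p=\tau(\chi_{(1,\infty)}(A)),\quad k=\tau(\chi_{\{1\}}(A)),\quad q=\tau(\chi_{(0,1)}(A)),\quad m_j=\tau(\chi_{\{1\}}(B_j)).
$$

We use the convention $(\infty-\infty)_+=0$.

**Theorem A.** *Let $A\ge0$, $\|A\|_e\ge1$ and $0\le B_j\le1$. Assume one of the following:*

*(a) $e(A)=\infty$ and $\sum_j\nu(B_j)=\infty$;*

*(b) $\sum_j\nu(B_j-B_j^2)=\infty$.*

*Put $r_j=(m_j-p)_+$. Then $A$ is a ∼-sum of $(B_j)$ if and only if*

$$\sum_jr_j\le k.\tag{1}$$

*In that case the summands can be chosen with infinite kernel projections.*

*If also $0\in\sigma_e(B_j)$ for all $j$, then $A$ is a ≅-sum of $(B_j)$ if and only if (1) holds and*

$$\tau(N_A)+\sum_{i\ne j}r_i\le\tau(N_{B_j})\quad\text{for all }j.\tag{2}$$

All $r_j$ vanish under (a), and also when all $m_j=0$. Thus Theorem A contains both theorems of [DK]. It also allows $\|B_j\|\to0$, determines exactly when eigenvalue $1$ is permitted, and covers ≅-sums when $e(A)=\infty$ but $\|A\|_e=1$. Both divergence conditions are sharp in the sense of Proposition 7.

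For projections, Theorem A covers infinite excess. The next theorem covers finite excess.

**Theorem B.** *Let the $B_j$ be projections with $\sum_j\min(1,m_j)=\infty$, and let $A\ge0$ have $e(A)<\infty$. Then $A$ is a ∼-sum of $(B_j)$ if and only if*

$$R_A\text{ is infinite},\qquad\tau(|A-R_A|)<\infty,\qquad s:=\tau(A-R_A)\in\mathcal D,\tag{3}$$

*and $\sum_j\big(m_j-\min(p,q+s)\big)_+\le k$.*

For a constant sequence we obtain a complete answer. The normalization $\|B\|=1$ loses nothing when $B\ne0$.

**Theorem C.** *Let $A,B\in M^+$, $\|B\|=1$ and $m=\tau(\chi_{\{1\}}(B))$.*

1. *Suppose $B$ is not a projection, or $e(A)=\infty$. Then $A$ is a ∼-sum of $(B,B,\dots)$ if and only if $\|A\|_e\ge1$ and either $m\le p$ or $k=\infty$.*
2. *Suppose $B$ is a projection and $e(A)<\infty$. Then $A$ is a ∼-sum of $(B,B,\dots)$ if and only if (3) holds and either $m\le\min(p,q+s)$ or $k=\infty$.*
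3. *In all cases, $A$ is a ≅-sum of $(B,B,\dots)$ if and only if it is a ∼-sum, $0\in\sigma_e(B)$, $\tau(N_A)\le\tau(N_B)$, and either $m\le p$ or $N_B$ is infinite.*

For example, $A=\operatorname{diag}(2,1,\frac12,\frac23,\frac34,\dots)$ is an infinite sum of unitary conjugates of $\operatorname{diag}(1,\frac12,\frac13,\dots)$. It is not an infinite sum of operators equivalent to $\operatorname{diag}(1,1,\frac12,\frac13,\dots)$, although it dominates that operator. The results of [DK] decide neither statement.

We subtract the summands successively and force the remainder to zero against countably many functionals, as in the scheme of [MT]. There are two main ingredients. Lemmas 2 and 3 split an operator into two summands that each retain the full value of $p$. Lemma 4 finds a unitary conjugate of $B$ that removes a fraction of the remainder proportional to $\nu(B-B^2)$. We also use the isotropic projections of [CFY] and the passage between sums and block diagonals from [KNZ].

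## 2. Preliminaries

We use comparison of projections freely. Projections are ordered up to equivalence by their traces, and all infinite projections are equivalent. Write $X_G$ for $GXG$ regarded as an element of $GMG$. Our lemmas apply in every infinite corner, with the restricted trace. A *partition* is a sequence of mutually orthogonal projections with sum $1$.

For self-adjoint $X$, we have $\lambda\in\sigma_e(X)$ exactly when every open neighbourhood of $\lambda$ has infinite spectral projection.

Kaplansky's formula gives, for projections $P,Q\le G$,

$$\tau(P)\le\tau(P\wedge Q)+\tau(G-Q).\tag{4}$$

For self-adjoint $X$, define its *indices* by $\iota_\pm(X)=\tau(\chi_{(0,\infty)}(\pm X))$. By (4), $\iota_+(X)$ is the largest trace of a projection on whose range the form $\langle X\xi,\xi\rangle$ is positive definite. Hence $\iota_+$ is monotone in $X$, and

$$\iota_\pm(X_{G'})\le\iota_\pm(X_G)\le\iota_\pm(X_{G'})+\tau(G-G')\qquad(G'\le G).\tag{5}$$

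The function $\nu$ is monotone and countably subadditive. It satisfies $\nu(H)\le\|H\|$, and $\nu(P)=\min(1,\tau(P))$ for projections. In type II it equals $\int_0^1\mu_t(H)\,dt$, where $\mu_t$ denotes the generalized singular values [FK, Lemma 4.1]. Thus, in every type, $\nu$ is invariant under $\sim$ and may be computed in any infinite corner containing $H$.

A *test functional* is a normal positive functional whose support has trace at most $1$ if $M$ is semifinite. In type III it is any normal positive functional. If $\varphi$ is a test functional, so is $\varphi(Y^*\cdot Y)$, since its support is the range projection of $Y\operatorname{supp}\varphi$.

There is a countable family of test functionals that vanish simultaneously on no nonzero positive operator. In type III take a faithful normal state. Otherwise take $\tau(F_i\cdot F_i)$ for a partition into projections of trace $1$.

## 3. Splitting lemmas

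The first lemma is a variant of [DK, Lemma 2.1].

**Lemma 1.** *For self-adjoint $X$ there is a partition $(E_n)_{n\ge0}$ into infinite projections commuting with $X$ such that $\sigma_e(X_{E_n})=\sigma_e(X)$ for all $n$. Moreover, if an index of $X$ is infinite, so is the corresponding index of every $X_{E_n}$.*

*Proof.* Let $\mathcal A$ be a maximal abelian subalgebra containing $X$. Consider the infinite projections $\chi_\Delta(X)$, where $\Delta$ is an open interval with rational or infinite endpoints. List them as $Q_1,Q_2,\dots$, repeating each infinitely often.

It suffices to find mutually orthogonal $Q_i'\le Q_i$ in $\mathcal A$ with $\tau(Q_i')\ge1$. We can then give each $E_n$ infinitely many of these for each $\Delta$, and add what remains to $E_0$.

Let $Z$ be the supremum of the finite-trace projections of $\mathcal A$. For the indices with $Q_i\le Z$, choose successively finite projections $Q_i'\le Q_i$ in $\mathcal A$, of trace at least $1$ and orthogonal to the previous choices.

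The algebra $\mathcal AZ^\perp$ is diffuse, because a minimal projection of $\mathcal A$ is minimal in $M$ and hence finite. Fix a faithful normal state $\omega$. For the remaining indices, choose successively nonzero projections $Q_i''\le Q_iZ^\perp$ in $\mathcal A$, each with at most one third of the $\omega$-value of its predecessor. Let $Q_i'$ be the part of $Q_i''$ orthogonal to all later choices. It is nonzero and lies under $Z^\perp$, so it is infinite. ∎

Even finite indices can be duplicated if we do not require commutation.

**Lemma 2.** *Let $X=X^*$ and $0\in\sigma_e(X)$. There is a projection $G$, with $G$ and $G^\perp$ infinite, such that $X_G$ and $X_{G^\perp}$ both have the same indices as $X$ and both have $0$ in their essential spectra.*

*Proof.* Take $(E_n)$ from Lemma 1. If $\chi_{(0,\infty)}(X)$ is finite, move all of it into $E_0$, and do the same for $\chi_{(-\infty,0)}(X)$. Now $X_{E_0}$ has the same indices as $X$, and still $0\in\sigma_e(X_{E_n})$ for every $n$.

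Partition $\mathbb R\setminus\{0\}$ into intervals $\Delta_n$, $n\ge3$, at distances $\delta_n>0$ from $0$. Put $P_n=E_0\chi_{\Delta_n}(X)$. Choose partial isometries $v_n$ with

$$v_n^*v_n=P_n,\qquad v_nv_n^*\le E_n\chi_{(-\delta_n/2,\delta_n/2)}(X).$$

Then $w_\pm=2^{-1/2}\sum_{n\ge3}(P_n\pm v_n)$ are partial isometries with orthogonal ranges, and

$$w_\pm^*Xw_\pm=\tfrac12\sum_{n\ge3}(XP_n+v_n^*Xv_n).$$

The $n$th term is definite on $P_n$, with the sign of $\Delta_n$. So both of these operators have the same indices as $X$.

Put $G=w_+w_+^*+E_1$. Then $G^\perp\ge w_-w_-^*+E_2$, and (5) gives the assertion about indices. Finally, $X_{E_1}$ is a direct summand of $X_G$, and $X_{E_2}$ is a direct summand of $X_{G^\perp}$. ∎

For $p\in\mathcal D$, define

$$
\begin{aligned}
\mathcal C_p&=\{S\ge0:\ N_S=0,\ \|S\|_e\ge1,\ \iota_+(S-1)\ge p\},\\
\mathcal C_*&=\{S\ge0:\ N_S=0,\ e(S)=\infty\}.
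\end{aligned}
$$

We have $\mathcal C_*\subset\mathcal C_\infty$. These classes are closed upwards in the operator order, because $\iota_+(S-t)$ is monotone in $S$ and $e(S)=\int_1^\infty\iota_+(S-t)\,dt$.

**Lemma 3.** *(i) If $e(S)=\infty$, there is a projection $E$ commuting with $S$ such that $e(SE)=e(SE^\perp)=\infty$.*

*(ii) In each of the classes $\mathcal C_p$ and $\mathcal C_*$, every member is a sum of two members.*

*Proof.* (i) If $\|S\|_e>1$, use Lemma 1. Otherwise, the intervals $(1+\frac1{n+1},1+\frac1n]$ make finite contributions to $e(S)$, and these contributions have infinite sum. Split this series into two divergent subseries, and let $E$ be the spectral projection corresponding to one of them.

(ii) First we write $S=T_1+T_2$, where the $T_i$ satisfy all the defining conditions except possibly injectivity. If $e(S)=\infty$, use (i). Otherwise the class is $\mathcal C_p$ and $\|S\|_e=1$. Apply Lemma 2 to $S-1$ and put

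$$T_1=S^{1/2}GS^{1/2}\sim GSG,\qquad T_2=S^{1/2}G^\perp S^{1/2}\sim G^\perp SG^\perp.$$

To restore injectivity, let $f(t)=t$ on $[0,1]$ and $f(t)=t-1$ on $(1,\infty)$. Given $T\ge0$, take $(E_n)$ from Lemma 1 for $T$ and put $D=\sum_{n\ge0}2^{-n-1}f(T)E_n$. Both $D$ and $T-D$ are positive and have the same kernel as $T$. Moreover,

$$\chi_{(1,\infty)}(T-D)=\chi_{(1,\infty)}(T),\qquad e(T-D)\ge\tfrac12e(T),$$

and $\|T-D\|_e\ge\sup_n(1-2^{-n-1})\|T\|_e=\|T\|_e$.

Construct $D_i$ in this way from $T_i$. The operators $T_1-D_1+D_2$ and $T_2-D_2+D_1$ have sum $S$, and each has kernel projection $N_{T_1}\wedge N_{T_2}=0$. Both belong to the required class. ∎

## 4. Subtracting one unitary conjugate

**Lemma 4.** *Let $S\ge0$ be injective with $\|S\|_e\ge1$. Let $0\le B\le1$ satisfy $0\in\sigma_e(B)$ and $\tau(\chi_{\{1\}}(B))\le\tau(\chi_{[1,\infty)}(S))$.*

*(i) There is $C\cong B$ with $C\le S$.*

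*(ii) Given a test functional $\varphi$, we can also arrange that*

$$\varphi(C)\ge\frac{\nu(B-B^2)}{32\|S\|}\,\varphi(S).$$

Since infinite projections are equivalent, (i) also applies when $B$ and $S$ lie in different infinite corners. The unitary is then replaced by a partial isometry between the units of those corners.

*Proof.* Since $S/\|S\|\le\min(S,1)\le S$, we may replace $S$ by $\min(S,1)$.

Choose $K\le\chi_{\{1\}}(S)$ equivalent to $\chi_{\{1\}}(B)$. If $\chi_{\{1\}}(S)$ is infinite, leave an infinite part of it unused. Then $K^\perp$ is infinite and $\|S_{K^\perp}\|_e=1$. The projection $1-\chi_{\{1\}}(B)$ is also infinite, so after a unitary conjugation we have $\chi_{\{1\}}(B)=K$.

It suffices to prove the lemma in $K^\perp MK^\perp$ and add $K=SK$ to the resulting operator. We may therefore assume that $\|S\|=\|S\|_e=1$ and that $1-B$ is injective.

(i) By Lemma 1, there are mutually orthogonal infinite projections $E_n\le\chi_{(1-1/(n+1),1]}(S)$, $n\ge1$, commuting with $S$. The complement of their sum is a sum of projections $L_n$, commuting with $S$, on each of which $S$ is bounded below. Add $L_n$ to $E_{2n}$. We obtain a partition into infinite projections with

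$$S\ge\sum_na_nE_n,\qquad a_n>0,\qquad\limsup a_n=1.$$

The same argument for $1-B$ gives a partition into infinite projections $F_n$ with

$$B\le\sum_nb_nF_n,\qquad b_n<1,\qquad\liminf b_n=0.$$

Each $a_n$ exceeds infinitely many $b_i$, and each $b_i$ is exceeded by infinitely many $a_n$. By alternately matching the first unused index on each side, we get a bijection $\pi$ with $b_{\pi(n)}\le a_n$. A unitary $U$ carrying $F_{\pi(n)}$ to $E_n$ for every $n$ satisfies $UBU^*\le S$.

(ii) By (i), we may assume that $\varphi(S)>0$ and $\delta:=\frac12\nu(B-B^2)>0$. Put

$$Q=\chi_{[\delta,1-\delta]}(B),\qquad D=BQ,\qquad H=D-D^2.$$

Since $\|(B-B^2)Q^\perp\|\le\delta$, we have $\nu(H)\ge\delta$.

By Lemma 1, write $1=G_0+G_1+G_2$ with projections commuting with $S$ and $\|SG_i\|_e=1$. Label them so that $\varphi(SG_0)\ge\varphi(S)/3$. Put

$$E_0=G_0\chi_{[\rho,1]}(S),\qquad E_1=G_1\chi_{[(1+\delta/4)^{-1},1]}(S),\qquad E=E_0+E_1,$$

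where $\rho\in(0,1)$ is small enough that $\varphi(SE_0)\ge\varphi(S)/4$. Both $E_0$ and $E_1$ are infinite, and $S_E$ is invertible. Define the test functional $\psi=\varphi(S^{1/2}E_0\cdot E_0S^{1/2})$.

We claim that some isometry $W$ with range projection $E_0$ satisfies

$$\psi(WHW^*)\ge\tfrac12\nu(H)\psi(1).\tag{6}$$

In the semifinite case, choose trace-one projections $F,F_0$ with $\tau(FHF)>\nu(H)/2$ and $\operatorname{supp}\psi\le F_0\le E_0$. Let $w$ be a partial isometry from $F$ onto $F_0$. By Dixmier's averaging theorem, $\tau(FHF)F$ lies in the norm-closed convex hull of the unitary orbit of $FHF$ in $FMF$. Hence some unitary $u\in FMF$ satisfies $\psi(wuHu^*w^*)\ge\frac12\nu(H)\psi(1)$. Extend $wu$ to an isometry $W$ onto $E_0$.

In type III, put $F=\chi_{(3\|H\|/4,\infty)}(H)$, so that $0\ne F\le Q\ne1$. Split $E_0$ into three nonzero projections and discard one of least $\psi$-value. The sum $F_0$ of the other two has $\psi(F_0)\ge\frac23\psi(1)$. Choose $W$ carrying $F$ onto $F_0$ and $F^\perp$ onto $E_0-F_0$. This proves (6).

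Let $V$ be an isometry with range projection $E_1$, and put

$$Z_0=2^{-1/2}WH^{1/2},\qquad Z_1=(S_{E_1})^{-1/2}V(D-Z_0^*SZ_0)^{1/2}.$$

The last square root exists because $Z_0^*SZ_0\le H/2\le D$. For either choice of $Z=Z_0\pm Z_1$, we have

$$Z^*SZ=D,\qquad Z^*Z\le\tfrac12(D-D^2)+(1+\delta/4)D\le1-\delta/4.$$

The last inequality uses $t+\frac12t(1-t)\le1-\delta/2$ for $0\le t\le1-\delta$. Thus $C_0=S^{1/2}ZZ^*S^{1/2}$ satisfies

$$C_0\sim D,\qquad C_0\le(1-\delta/4)SE.$$

The average of $ZZ^*$ over the two signs dominates $Z_0Z_0^*$. So, for one sign, (6) gives

$$\varphi(C_0)\ge\tfrac12\psi(WHW^*)\ge\tfrac{\delta}{16}\varphi(S)=\tfrac1{32}\nu(B-B^2)\varphi(S).$$

It remains to complete $C_0$ to a unitary conjugate of $B$. Write $C_0=vBv^*$ with $v^*v=Q$ and $vv^*=R\le E$. For small $\varepsilon>0$,

$$S\ge C_0+T,\qquad\text{where }T=\varepsilon(E-R)+SE^\perp.$$

On $R^\perp$, the operator $T$ is injective and has essential norm at least $1$. Also, $B_{Q^\perp}$ has no eigenvalue $1$ and has $0$ in its essential spectrum. By (i), there is a partial isometry $v'$ from $Q^\perp$ onto $R^\perp$ with $v'Bv'^*\le T$. The unitary $U=v+v'$ satisfies $C_0\le UBU^*\le S$. ∎

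## 5. Isotropic projections

A projection $F$ is *isotropic* for $X=X^*$ if $FXF=0$. Subprojections of isotropic projections are isotropic. The maximality argument in (ii) below is that of [CFY, Theorem 2.4].

**Lemma 5.** *Let $M$ be semifinite and $X=X^*$.*

*(i) If $m\in\mathcal D$ and $m\le\min(\iota_+(X),\iota_-(X))$, there is an isotropic projection of trace $m$ under $R_X$.*

*(ii) Let $F$ be a finite projection with $\tau(XF)=0$, and let $\psi$ be a normal positive functional. Let $t_j\in\mathcal D$ satisfy $\sum_j\min(1,t_j)=\infty$. For each $n$ there are $n'>n$ and mutually orthogonal isotropic projections $F_j\le F$, $n<j\le n'$, possibly zero, such that*

$$\tau(F_j)\le t_j,\qquad\psi\Big(\sum_jF_j\Big)\ge\tfrac12\psi(F).$$

*Proof.* (i) Suppose first that $m<\infty$. Choose $P_\pm\le\chi_{(0,\infty)}(\pm X)$ of trace $m$, and a partial isometry $u$ from $P_-$ onto $P_+$. Put

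$$Y=(P_+XP_+)^{1/2}-u(-P_-XP_-)^{1/2}.$$

Since $R_Y\le P_+$, the projection $(P_++P_-)\wedge N_Y$ has trace at least $m$. For $\xi$ in its range,

$$\langle X\xi,\xi\rangle=\|(P_+XP_+)^{1/2}\xi\|^2-\|(-P_-XP_-)^{1/2}\xi\|^2=0.$$

By polarization this projection is isotropic. Take a subprojection of trace $m$.

If $m=\infty$, take $(E_n)$ from Lemma 1, apply the case $m=1$ to each $XE_n$, and add the resulting projections.

(ii) Take a maximal orthogonal family of nonzero isotropic subprojections of $F$. Let $F'$ be the complement of its sum in $F$. Then $\tau(XF')=0$. So either $F'XF'=0$, or both indices of $F'XF'$ are positive. In either case maximality and (i) force $F'=0$.

Choose finitely many members of the family with total $\psi$-value at least $\psi(F)/2$. Every tail of $\sum t_j$ diverges. We can therefore cut these members into finitely many pieces whose traces are bounded by the consecutive numbers $t_{n+1},t_{n+2},\dots$. ∎

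## 6. Proof of Theorem A

### Necessity

Suppose $A=\sum C_j$ with $C_j\sim B_j$. Put $K_j=\chi_{\{1\}}(C_j)\wedge\chi_{[0,1]}(A)$. By (4), $\tau(K_j)\ge r_j$. For $\xi$ in the range of $K_j$,

$$\|\xi\|^2\ge\langle A\xi,\xi\rangle=\|\xi\|^2+\sum_{i\ne j}\langle C_i\xi,\xi\rangle.$$

Hence $C_i\xi=0$ for $i\ne j$, and $A\xi=\xi$. The $K_j$ are therefore mutually orthogonal subprojections of $\chi_{\{1\}}(A)$, which gives (1). Also $N_A+\sum_{i\ne j}K_i\le N_{C_j}$, which gives (2) when $C_j\cong B_j$.

### Reductions for sufficiency

It suffices to prove the assertion about ≅-sums. For ∼-sums, replace $B_j$ by $WB_jW^*$, where $W$ is an isometry with $1-WW^*$ infinite. Then $N_{B_j}$ is infinite, so $0\in\sigma_e(B_j)$ and (2) holds.

Assume (1) and (2). Choose mutually orthogonal projections $K_j\le\chi_{\{1\}}(A)$ of traces $r_j$, leaving an infinite part unused if $k=\infty$. Put $E=R_A-\sum K_j$. Then $E$ is infinite, $A_E$ is injective, and $\|A_E\|_e\ge1$. The operator $A_E$ has the same $p$ and the same excess as $A$.

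For each $j$, choose $K_j'\le\chi_{\{1\}}(B_j)$ with

$$\tau(K_j')=r_j,\qquad\tau(\chi_{\{1\}}(B_j)-K_j')\le p.$$

By (2), choose $L_j\le N_{B_j}$ equivalent to $N_A+\sum_{i\ne j}K_i$, leaving an infinite part unused if $N_{B_j}$ is infinite. The projection $1-K_j'-L_j$ is infinite, and the compression of $B_j$ to it has $0$ in its essential spectrum.

Conjugate $B_j$ by a unitary carrying $K_j'$, $L_j$ and $1-K_j'-L_j$ to $K_j$, $N_A+\sum_{i\ne j}K_i$ and $E$, respectively. We obtain $B_j=K_j+B_j'$ with $B_j'\in EME$.

It is enough to show that $A_E$ is a ≅-sum of $(B_j')$ in $EME$. Condition (b) is preserved, and so is (a), since in that case all $r_j=0$. We may thus assume

$$N_A=0,\qquad m_j\le p,\qquad0\in\sigma_e(B_j)\quad\text{for all }j.$$

Suppose (a) holds and $\alpha:=\|A\|_e>1$. Divide $A$ and all $B_j$ by $\alpha$. The new operators $B_j/\alpha$ have no eigenvalue $1$, and they satisfy (b) because

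$$B_j/\alpha-B_j^2/\alpha^2\ge\alpha^{-1}(1-\alpha^{-1})B_j.$$

Two cases remain.

- **Case 1:** (b) holds. Put $\mathcal C=\mathcal C_p$.
- **Case 2:** (a) holds, (b) fails and $\|A\|_e=1$. Then $M$ is semifinite. Put $\mathcal C=\mathcal C_*$.

In both cases $A\in\mathcal C$. Put $\theta=1-1/(16\|A\|)$.

**Claim.** *Let $S\in\mathcal C$ with $S\le A$, let $n\ge0$, and let $\varphi$ be a test functional. There are $n'>n$ and $C_j\cong B_j$, $n<j\le n'$, such that*

$$S':=S-\sum_{n<j\le n'}C_j\in\mathcal C,\qquad\varphi(S')\le\theta\varphi(S).$$

The Claim implies the theorem. Start from $S=A$ and $n=0$, and apply it repeatedly, using each functional in the countable family of Section 2 infinitely often. The remainders decrease to a positive operator on which all these functionals vanish. That operator is $0$, so $A=\sum C_j$.

### Proof of the Claim in Case 1

By Lemma 3, write $S=S_1+S_2$ with $S_i\in\mathcal C_p$ and $\varphi(S_1)\ge\varphi(S)/2$. Let $j=n+1$. Since $m_j\le p$, Lemma 4 gives $C_j\cong B_j$ with $C_j\le S_1$ and

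$$\varphi(S-C_j)\le\Big(1-\frac{\nu(B_j-B_j^2)}{64\|A\|}\Big)\varphi(S).$$

We have $S-C_j\in\mathcal C_p$, since it dominates $S_2$. Repeat with $j=n+2,n+3,\dots$. By (b), the product of the displayed factors is eventually at most $\theta$.

### Proof of the Claim in Case 2

Put $P_j=\chi_{(1/2,1]}(B_j)$ and $\widetilde B_j=P_j+B_jP_j^\perp$. Then

$$\tfrac12P_j\le B_j\le\widetilde B_j\le P_j+2(B_j-B_j^2).$$

Since (a) holds and (b) fails, $\sum_j\min(1,\tau(P_j))=\infty$.

By Lemma 3(i), choose a projection $E'$ commuting with $S$ such that $e(SE')=e(SE'^\perp)=\infty$ and $\varphi(SE')\ge\varphi(S)/2$. For small $\delta\in(0,1)$, the projection $E=E'\chi_{[\delta,\infty)}(S)$ satisfies

$$\varphi(SE)\ge\varphi(S)/4,\qquad SE\ge\delta E,\qquad e(SE)=e(SE^\perp)=\infty.$$

Let $\psi=\varphi(S^{1/2}E\cdot ES^{1/2})$. Choose a finite projection $F'\le E\chi_{(1,\infty)}(S)$ with $\tau((S-1)F')>1$, and put $F=F'\vee\operatorname{supp}\psi\le E$. Since $\tau(F-F')\le1$, we have $\tau((S-1)F)>0$. Thus

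$$\lambda:=\tau(SF)/\tau(F)\in(1,\|A\|].$$

Apply Lemma 5(ii) with $X=S-\lambda$ and $t_j=\tau(P_j)$, obtaining $F_j$ for $n<j\le n'$. Since $F_jSF_j=\lambda F_j$, the operator

$$Q_j=\lambda^{-1}S^{1/2}F_jS^{1/2}$$

is a subprojection of $E$ equivalent to $F_j$. Moreover,

$$\sum_jQ_j\le\lambda^{-1}SE,\qquad\varphi\Big(\sum_jQ_j\Big)=\lambda^{-1}\psi\Big(\sum_jF_j\Big)\ge\frac{\varphi(S)}{8\|A\|}.\tag{7}$$

By Lemma 3(ii), write $SE^\perp=T_n+\dots+T_{n'}$, with each $T_j$ in the class $\mathcal C_*$ of $E^\perp ME^\perp$. Put

$$\varepsilon=\frac{(1-\lambda^{-1})\delta}{n'-n+1}.$$

For $n<j\le n'$, choose $Q_j'\le P_j$ equivalent to $Q_j$. Then $\widetilde B_jQ_j'=Q_j'$. Apply Lemma 4(i) to the compression of $\widetilde B_j$ to $1-Q_j'$ and to the operator $\varepsilon(E-Q_j)+T_j$ on $1-Q_j$. The former has $0$ in its essential spectrum, and the latter is injective with infinite excess.

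Add a partial isometry from $Q_j'$ onto $Q_j$ to the one supplied by that lemma. We obtain a unitary $U_j$ such that $C_j=U_jB_jU_j^*$ satisfies

$$\tfrac12Q_j\le C_j\le Q_j+\varepsilon E+T_j.$$

By (7), the upper bounds give $S'\ge\varepsilon E+T_n$, so $S'\in\mathcal C_*$. The lower bounds give $\varphi(S')\le\theta\varphi(S)$. This proves the Claim and Theorem A. ∎

## 7. Proof of Theorem B

By [CFY, Theorem 2.4], a self-adjoint trace-class operator of trace zero admits some partition into isotropic projections. We determine when the sizes can be prescribed.

**Proposition 6.** *Let $X=X^*$, $\tau(|X|)<\infty$ and $d=\min(\iota_+(X),\iota_-(X))$. Let $m_j\in\mathcal D$ satisfy $\sum_j\min(1,m_j)=\infty$. There is a partition into isotropic projections $E_j$ of traces $m_j$ if and only if*

$$\tau(X)=0\qquad\text{and}\qquad\sum_j(m_j-d)_+\le\tau(N_X).$$

*Proof.* Given such a partition, $\tau(X)=\sum\tau(E_jXE_j)=0$. Replacing $X$ by $-X$ if necessary, assume $d=\iota_+(X)$. By (4), the projection $E_j\wedge\chi_{(-\infty,0]}(X)$ has trace at least $(m_j-d)_+$. It is isotropic and lies in the nonpositive spectral subspace, so it lies under $N_X$. This proves necessity.

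Sufficiency is clear if $X=0$, which includes type III. Otherwise $M$ is semifinite and $d>0$. Set aside mutually orthogonal subprojections of $N_X$ of traces $(m_j-d)_+$, leaving an infinite complement in $1$. They can be added to the $E_j$ at the end. Passing to that complement and replacing $m_j$ by $\min(m_j,d)$, we may assume $m_j\le d$. The divergence condition persists because $d>0$.

Call a projection $G$ *ample* if it is infinite and both indices of $X_G$ are at least $d$. Since $X_G$ is trace class, $0\in\sigma_e(X_G)$. By Lemma 2, every ample projection is a sum of two ample projections.

Fix a faithful normal state $\omega$. Let $L$ be ample with $\tau(XL)=0$, and let $n\ge0$. We shall find $n'>n$ and mutually orthogonal isotropic $E_j\le L$ of traces $m_j$, $n<j\le n'$, such that

$$L'=L-\sum_jE_j\ \text{ is ample},\qquad\omega(L')\le\tfrac34\omega(L).$$

Automatically $\tau(XL')=0$. Iteration from $L=1$ then proves the proposition.

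By repeated splitting, choose mutually orthogonal ample $G_1,G_2,\ldots\le L$ with $\omega(\sum G_i)\le\omega(L)/4$. Choose equivalent finite projections $P_0\le G_1$ and $P_1\le G_2$ with

$$\tau(XP_0)<0<\tau(XP_1).$$

A rotation joins them by a norm-continuous path of projections $P_t\le P_0+P_1$.

The projections $L_N=L-\sum_{i>N}G_i$ increase to $L$. By normality, there are $N\ge2$ and a finite projection $F'$ with $P_0+P_1\le F'\le L_N$ such that

$$\omega(F')\ge\tfrac34\omega(L),\qquad\tau(XP_0)<\tau(XF')<\tau(XP_1).$$

Choose $t$ with $\tau(XP_t)=\tau(XF')$, and put $F=F'-P_t$. Then $\tau(XF)=0$ and $\omega(F)\ge\omega(L)/2$. Lemma 5(ii) gives mutually orthogonal isotropic $F_j\le F$, $n<j\le n'$, with $\tau(F_j)\le m_j$ and $\omega(\sum F_j)\ge\omega(L)/4$.

We enlarge $F_j$ using $G_{N+j}$. Let $G_j'$ be the complement in $G_{N+j}$ of the range projection of $G_{N+j}XF_j$. Then

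$$G_j'XF_j=0,\qquad\tau(G_{N+j}-G_j')\le\tau(F_j)<\infty.$$

By (5), both indices of $X_{G_j'}$ are at least $m_j-\tau(F_j)$. Lemma 5(i) gives an isotropic $F_j'\le G_j'$ of that trace.

The projections $E_j=F_j+F_j'$ are isotropic, mutually orthogonal and of traces $m_j$. The remainder $L'$ satisfies $\omega(L')\le\frac34\omega(L)$. It is ample because it dominates $G_{N+n'+1}$. ∎

We now pass to block diagonals as in [KNZ, Proposition 3.1]. Suppose $A=\sum C_j$ with $C_j\ge0$. Let $(E_j)$ be a partition, and let $W_j$ be partial isometries with $W_j^*W_j\ge R_{C_j}$ and $W_jW_j^*=E_j$. The series $Y=\sum W_jC_j^{1/2}$ converges strongly, because its terms have orthogonal ranges, and $Y^*Y=A$. Hence

$$T:=YY^*\sim A,\qquad E_jTE_j=W_jC_jW_j^*.\tag{8}$$

*Proof of Theorem B.* Suppose $A$ is a ∼-sum of the projections $B_j$. Since $\sum m_j=\infty$, we can choose $E_j\sim B_j$ and $W_j^*W_j=C_j$ in (8). Then each $E_j$ is isotropic for $X=T-1$. Consequently,

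$$\tau(X_-)=\sum_j\tau(E_jX_-E_j)=\sum_j\tau(E_jX_+E_j)=e(A)<\infty.$$

Thus $X$ is trace class with trace zero. Since $X=(T-R_T)-N_T$ and $T\sim A$, condition (3) holds with $s=\tau(N_T)$. Moreover,

$$\iota_+(X)=p,\qquad\iota_-(X)=q+s,\qquad\tau(N_X)=k.\tag{9}$$

Proposition 6 gives the required inequality.

Conversely, assume (3) and that inequality. Choose $T\sim A$ with $\tau(N_T)=s$. Then $X=T-1$ is trace class, has trace zero and satisfies (9). Proposition 6 gives a partition with $E_j\sim B_j$ and $E_jTE_j=E_j$. So

$$T=\sum_jT^{1/2}E_jT^{1/2},\qquad T^{1/2}E_jT^{1/2}\sim B_j.$$

Conjugating by a partial isometry implementing $T\sim A$ gives the decomposition of $A$. ∎

## 8. Proof of Theorem C

We use two necessary conditions from [DK, Proposition 5.1]. If $A$ is a ∼-sum of $(B,B,\dots)$, then $\|A\|_e\ge\|B\|$. If it is a ≅-sum, then $0\in\sigma_e(B)$.

Suppose $B$ is not a projection, or $e(A)=\infty$. The constant sequence then satisfies (b) or (a), respectively. Condition (1) says that $m\le p$ or $k=\infty$. Condition (2) says that $\tau(N_A)\le\tau(N_B)$, and that $m\le p$ or $N_B$ is infinite. Theorem A therefore gives part 1, and part 3 in this case.

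Now let $B$ be a projection and $e(A)<\infty$. Part 2 is Theorem B for a constant sequence. The additional conditions in part 3 reduce to $N_B$ being infinite, which is necessary.

For sufficiency, we show that in any decomposition $A=\sum C_j$ with $C_j\sim B$, every $1-C_j$ is infinite. The operator $A-C_j$ is again a ∼-sum of $(B,B,\dots)$, so $\|A-C_j\|_e\ge1$. If $1-C_j$ were finite, we would have

$$\|A\|_e=1+\|A-C_j\|_e\ge2,$$

contradicting $e(A)<\infty$. Hence $C_j\cong B$ whenever $N_B$ is infinite. ∎

## 9. Sharpness and scope

The hypotheses (a) and (b) are unaffected by deleting finitely many $B_j$. Among hypotheses with this property they are optimal, in the following sense.

**Proposition 7.** *Let $0\le B_j\le1$, and let $E$ and $E^\perp$ be infinite projections.*

*(i) The scalar $2$ is a ∼-sum of every tail of $(B_j)$ if and only if $\sum\nu(B_j)=\infty$.*

*(ii) The operator $A=E+\frac12E^\perp$ is a ∼-sum of every tail of $(B_j)$ if and only if $\sum\nu(B_j-B_j^2)=\infty$.*

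*Proof.* Sufficiency follows from Theorem A, since $p=\infty$ in (i) and $k=\infty$ in (ii).

For necessity in (i), subadditivity gives $2\le\sum_{j\ge n}\nu(B_j)$ for every $n$.

For (ii), apply (8), with isometries $W_j$, to a decomposition $A=\sum_{j\ge n}C_j$. Put $H=T-T^2\ge0$. Since $E_jT^2E_j\ge(E_jTE_j)^2$,

$$H^{1/2}E_jH^{1/2}\sim E_jHE_j\le W_j(C_j-C_j^2)W_j^*.$$

Summing gives

$$\tfrac14=\nu(A-A^2)=\nu(H)\le\sum_{j\ge n}\nu(B_j-B_j^2)$$

for every $n$. ∎

For nonconstant sequences, our theorems do not cover every case. They do not treat $\|B_j\|>\|A\|_e$, or ≅-sums in which some $B_j$ is essentially invertible. They also leave open sequences outside Theorem B for which both (a) and (b) fail.

This last regime contains Horn's problem for finitely many summands. To see this, take positive operators with $\|A_0\|<1$ and $\sum_{j\le n}\|B_j\|<1$. Let $B_j$ be a fixed nonzero projection for $j>n$, and put $A=A_0\oplus1$, with the second summand infinite. In any ∼-decomposition of $A$, the projection summands are mutually orthogonal and lie under $0\oplus1$. They exhaust it, because the sum of the other summands has norm less than $1$. Thus $A$ is a ∼-sum of $(B_j)$ exactly when $A_0=C_1+\dots+C_n$ with $C_j\sim B_j$.
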